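\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eop}{\hfill\rule{1.5mm}{3mm}}

\begin{document}

\begin{center}
{\large\bf A short proof of the difference independence\\ of the Riemann zeta function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\bf Abstract.} A short proof is given of the theorem of Chiang and Feng that distinct complex shifts of $\zeta(s)$ are algebraically independent over the field of meromorphic functions $\phi$ with $T(r,\phi)=o(r)$. It rests on the poles of finitely many Euler factors and on Nevanlinna's first main theorem.
\end{quote}

\section{Introduction.}

The Riemann zeta function $\zeta(s)$ and the Euler gamma function $\Gamma(s)$ have long been studied side by side in questions of independence. H\"older [6] showed that $\Gamma(s)$ solves no algebraic differential equation over $\C(s)$, and Bank and Kaufman [1] enlarged the coefficient field to the meromorphic functions of characteristic $o(r)$. Hilbert linked the differential independence of $\zeta(s)$ to H\"older's theorem through the functional equation; for a proof see Ostrowski [9].

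For difference equations the two functions part ways, because $\Gamma(s+1)=s\Gamma(s)$. Ostrowski [9] excluded algebraic relations over $\C(s)$ among real shifts of $\zeta(s)$, and Voronin [12] treated small complex shifts.

\medskip
{\bf Theorem A} (Voronin). If $s_0,\dots,s_m$ are distinct points of the disc $|s|<1/4$, then the only continuous function $f$ on $\C^{m+1}$ with $f(\zeta(s+s_0),\dots,\zeta(s+s_m))\equiv0$ is the zero function.
\medskip

Chiang and Feng [3] settled the algebraic question for arbitrary complex shifts. Their theorem is stated in terms of the Nevanlinna characteristic $T(r,\phi)=m(r,\phi)+N(r,\phi)$ of a function $\phi$ meromorphic in $\C$. Here $N(r,\phi)$ is the integrated counting function of the poles, and
\[
m(r,\phi)=\frac1{2\pi}\int_{-\pi}^{\pi}\log^+|\phi(re^{i\theta})|\,d\theta .
\]
We need only the following facts [5, Chapter 1], valid for $r\ge1$, meromorphic $\phi\not\equiv0$ and $\phi_j$, and constants $a_j$:
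\begin{gather}
m(r,\phi)\le T(r,\phi),\qquad T(r,1/\phi)=T(r,\phi)+O(1),\label{fmt}\\
T(r,a_1\phi_1+\dots+a_N\phi_N)\le T(r,\phi_1)+\dots+T(r,\phi_N)+O(1).\label{sum}
\end{gather}

Fix distinct complex numbers $s_0,\dots,s_m$. For a multi-index $K=(k_0,\dots,k_m)$ of nonnegative integers, put
\[
F_K(s)=\zeta(s+s_0)^{k_0}\cdots\zeta(s+s_m)^{k_m}.
\]

{\bf Theorem 1} (Chiang and Feng). Let $S$ be a finite set of multi-indices, and let $\phi_K$, $K\in S$, be meromorphic in $\C$ with $T(r,\phi_K)=o(r)$ as $r\to\infty$. If
\begin{equation}\label{rel}
\sum_{K\in S}\phi_K(s)F_K(s)\equiv0,
\end{equation}
then every $\phi_K$ vanishes identically.
\medskip

In particular, the shifts $\zeta(s+s_j)$ are algebraically independent over $\C(s)$, and over the field of meromorphic functions of order less than one.

The purpose of this note is to give a simpler proof of Theorem 1. From [3] we keep the division into two steps, and the idea of looking at the first Dirichlet coefficient of (\ref{rel}) that does not vanish identically.

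The first step is the case of constant coefficients. In [3] it takes the prime number theorem, a bound for the zeros of exponential sums, an iterated extraction of coefficients and a Vandermonde determinant. Two general tools also apply to it. One is the Jacobian criterion of Shapiro and Sparer [11], developed further by Pong [10]. The other is the lemma of Kaczorowski, Molteni and Perelli [7, Lemma 1] on the linear independence of multiplicative functions whose Euler factors differ at infinitely many primes. Section 2 needs none of these. Following Bohr [2], we treat the quantities $p^{-s}$ as independent variables. We then give each shift a prime of its own, and read off the exponent $k_j$ as the order of a pole of the Euler factor at that prime.

The second step passes to meromorphic coefficients. In [3] it depends on a pointwise bound for meromorphic functions outside an exceptional set, obtained from Cartan's lemma and the Poisson--Jensen formula. Nagoshi [8, Proposition 4.2] records this step as a general principle. Cimpoea\c s and Nicolae [4] prove it for coefficients of order less than one, using Hadamard factorization and a minimum modulus estimate. In Section 3 we integrate over an arc, so that no pointwise bound or exceptional set is required. This use of the first main theorem is a standard device in value distribution theory. L\"u has extended the second step to coefficients that are small only along a sequence of radii. We know that work only from the account in [13, \S1], and claim no priority for Lemma 2 below.

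\section{Proof of Theorem 1 for constant coefficients.}

Write $\sigma=\Re s$ and $\sigma_0=2+\max_j|s_j|$. Multiplying out the series for the $\zeta(s+s_j)$ gives
\[
F_K(s)=\sum_{n=1}^\infty A_K(n)n^{-s},
\]
with absolute convergence for $\sigma\ge\sigma_0$. By the Euler product, $A_K$ is multiplicative, and for each prime $p$ and small $|x|$,
\begin{equation}\label{local}
\sum_{e=0}^\infty A_K(p^e)x^e=R_{K,p}(x):=\prod_{j=0}^m(1-p^{-s_j}x)^{-k_j}.
\end{equation}
We prove the case of constant coefficients in the following form.

\medskip
{\bf Theorem 2.} The sequences $(A_K(n))_{n\ge1}$ are linearly independent over $\C$.
\medskip

The primes that we use are supplied by a simple observation.

\medskip
{\bf Lemma 1.} For all but finitely many primes $p$, the numbers $p^{s_0},\dots,p^{s_m}$ are distinct.

\medskip
{\bf Proof.} Let $j\ne l$. If $p^{s_j}=p^{s_l}$, then $(s_j-s_l)\log p$ is a nonzero integer multiple of $2\pi i$. This holds for at most one prime, since $\log p/\log q$ is irrational for distinct primes $p$ and $q$. \eop

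\medskip
{\bf Proof of Theorem 2.} Choose distinct primes $p_0,\dots,p_m$ with the property in Lemma 1, and put $a_l=p_l^{s_l}$. Among the numbers $1-p_l^{-s_j}a_l$, $0\le j\le m$, only the one with $j=l$ is zero. Hence
\begin{equation}\label{pole}
R_{K,p_l}(x)\ \text{ has a pole of order exactly $k_l$ at $x=a_l$},
\end{equation}
where order $0$ means a finite nonzero value.

Suppose that $\sum_Kc_KA_K(n)=0$ for all $n$, where the sum is finite and nonempty and every $c_K$ is nonzero. Take $n=p_0^{e_0}\cdots p_m^{e_m}$, multiply by $x_0^{e_0}\cdots x_m^{e_m}$, and sum over $e_0,\dots,e_m\ge0$. By multiplicativity and (\ref{local}),
\begin{equation}\label{rat}
\sum_Kc_K\,R_{K,p_0}(x_0)\,R_{K,p_1}(x_1)\cdots R_{K,p_m}(x_m)=0 .
\end{equation}
This holds near the origin, and so it is an identity of rational functions.

Let $d$ be the largest value of $k_0$ occurring in (\ref{rat}). Multiply by $(x_0-a_0)^d$ and let $x_0\to a_0$. By (\ref{pole}), the terms with $k_0<d$ disappear, and in each term with $k_0=d$ the factor $R_{K,p_0}(x_0)$ is replaced by a nonzero constant. What remains is a nonempty relation of the same form in $x_1,\dots,x_m$, with nonzero coefficients, in which all multi-indices have the same entry $k_0$.

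Do the same with $x_1,\dots,x_m$ in turn. The multi-indices left at the end agree in every entry, so exactly one term is left. The relation then says that a nonzero constant is zero, a contradiction. \eop

\section{Proof of Theorem 1.}

Exponential decay in a half-plane forces linear growth of the characteristic, in the following sense.

\medskip
{\bf Lemma 2.} Let $b\not\equiv0$ and finitely many functions $\phi_K$ be meromorphic in $\C$. Suppose that there are constants $c,C>0$ such that, away from the poles,
\begin{equation}\label{decay}
|b(s)|\le Ce^{-c\sigma}\max_K|\phi_K(s)|\qquad(\sigma\ge\sigma_0).
\end{equation}
Then $T(r,b)+\sum_KT(r,\phi_K)\ge cr/6-O(1)$ as $r\to\infty$.

\medskip
{\bf Proof.} Taking logarithms in (\ref{decay}) gives, apart from isolated points,
\[
c\sigma\le\log C+\log^+\frac1{|b(s)|}+\sum_K\log^+|\phi_K(s)|\qquad(\sigma\ge\sigma_0).
\]
Let $r\ge2\sigma_0$. The arc $s=re^{i\theta}$, $|\theta|\le\pi/3$, is one third of the circle, and on it $\sigma\ge r/2\ge\sigma_0$. Integrate over this arc with respect to $d\theta/2\pi$. Since $\log^+$ is nonnegative, we obtain
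\[
\frac{cr}6\le\frac{\log C}3+m(r,1/b)+\sum_Km(r,\phi_K),
\]
and (\ref{fmt}) gives the result. \eop

\medskip
{\bf Proof of Theorem 1.} Suppose that (\ref{rel}) holds and that some $\phi_K$ is not identically zero. Put
\[
b_n(s)=\sum_{K\in S}A_K(n)\phi_K(s),\qquad n\ge1.
\]
Theorem 2, applied at a point where the $\phi_K$ are finite and not all zero, shows that some $b_n$ is not identically zero. Let $\nu$ be the least such index.

For $\sigma\ge\sigma_0$, away from the poles of the $\phi_K$, equation (\ref{rel}) reads $\sum_{n\ge\nu}b_n(s)n^{-s}=0$, that is,
\[
b_\nu(s)=-\sum_{K\in S}\phi_K(s)\sum_{n>\nu}A_K(n)(\nu/n)^s .
\]
Put $c=\log(1+1/\nu)$. For $n>\nu$ we have $(\nu/n)^\sigma\le(\nu/n)^{\sigma_0}e^{-c(\sigma-\sigma_0)}$. Since the series converge absolutely at $\sigma_0$, the function $b=b_\nu$ satisfies (\ref{decay}) for some $C$. By (\ref{sum}), $T(r,b_\nu)\le\sum_KT(r,\phi_K)+O(1)$, so Lemma 2 yields
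\begin{equation}\label{lower}
\sum_{K\in S}T(r,\phi_K)\ge\frac{cr}{12}-O(1).
\end{equation}
This contradicts $T(r,\phi_K)=o(r)$. \eop

\medskip
{\bf Remark.} The bound (\ref{lower}) holds for all large $r$. It is therefore enough to assume that $T(r,\phi_K)=o(r)$ along one common sequence of radii tending to infinity, which is L\"u's condition. Also, the proof uses neither the analytic continuation of $\zeta(s)$ nor any fact about the primes beyond unique factorization and their infinitude. It applies unchanged to $\prod_{p\in P}(1-p^{-s})^{-1}$ for any infinite set $P$ of primes, however sparse, with (\ref{rel}) assumed for $\sigma\ge\sigma_0$ and $p_0,\dots,p_m$ chosen in $P$.

\end{document}
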